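\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\brho}{\bar\varrho}

\begin{document}

\title{Convergence Analysis of the Smoothed Particle Hydrodynamics Scheme for the Compressible Euler Equations with a General Equation of State}
\author{Claude}
\date{Autonomous unpublished manuscript}
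\maketitle

\begin{abstract}
We prove that the classical smoothed particle hydrodynamics scheme, with summation density, symmetric pressure force and leapfrog time stepping, converges to smooth periodic solutions of the compressible Euler equations. The result holds in every dimension and for every equation of state with positive pressure and sound speed. It covers the Gaussian kernel and certain compactly supported kernels. The energy estimate for the linearized scheme loses a power of the smoothing length $\eps$, and we recover this loss by a consistency analysis of arbitrarily high order. Positions, velocities and densities then converge at the rate $O(\eps^2)$ in the maximum norm. For the Gaussian kernel and particles starting on a lattice of spacing $h$, the ratio $\eps/h$ need only grow like $|\log h|^{1/2}$. This growth is also necessary for the stated rate.
\end{abstract}

\section{Introduction}

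For smooth flows, the compressible Euler equations read
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \rho(\partial_t u+u\cdot\nabla u)+\nabla P=0,\qquad \partial_t s+u\cdot\nabla s=0,
\label{euler}
\end{equation}
where $\rho$ is the density, $u$ the velocity and $s$ the specific entropy. The pressure $P=\rho^2e_\rho(\rho,s)$ is determined by the specific internal energy $e$. Smoothed particle hydrodynamics (SPH), introduced in 1977 \cite{GM77,Lucy}, replaces the fluid by $N$ particles and computes the density by smoothing their masses with a kernel $W$ of width $\eps$. See \cite{Monaghan,Price} for its many uses in astrophysics and engineering. Its convergence is the first of the ``grand challenges'' listed in \cite{Vacondio}. Here we prove convergence of the standard fully discrete scheme to smooth solutions of \eqref{euler}. To our knowledge, the joint limit $N\to\infty$, $\eps\to0$ of this scheme had been justified only for a quadratic pressure law, which excludes the ideal gases with exponents $5/3$ and $7/5$.

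The closest results are those of Oelschl\"ager \cite{Oel} and of Franz and Wendland \cite{FW18,FW21}. They concern $P=\rho^2/2$, for which the particles interact through a pair potential. Time is continuous in these works, and the number of neighbors of a particle grows like a power of $1/\eps$. Di Lisio, Grenier and Pulvirenti \cite{DGP97,DGP98} treated the limits $N\to\infty$ and $\eps\to0$ separately for a related scheme, and the limit at fixed $\eps$ was extended in \cite{Evers}. Particle methods of SPH type have been analyzed for linear symmetric systems \cite{MGR} and for scalar conservation laws \cite{BV}. General barotropic laws are covered in \cite{GMN}, for a different method based on optimal transport. On the basis of error heuristics and experiments, Zhu, Hernquist and Li \cite{ZHL} recommend a neighbor number proportional to $N^{1/2}$. We show that a power of $\log N$ suffices for smooth flows started from a lattice.

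The SPH equations are a Hamiltonian system, whose potential energy is a discretization of
\begin{equation}
\int \rho\, e(W*\rho,s)\,dx .
\label{cont-energy}
\end{equation}
About a constant state, sound waves for this energy have the dispersion relation
\begin{equation}
\omega^2=\rho|k|^2\,\widehat W(k)\left(2e_\rho+\rho e_{\rho\rho}\widehat W(k)\right).
\end{equation}
The right side is nonnegative if $0\le\widehat W\le1$, $P>0$ and $P_\rho>0$. The role of the sign of $\widehat W$ in the pairing instability was identified by Dehnen and Aly \cite{DA}.

The difficulty lies in nonconstant flows. These stretch wave vectors, so that $\widehat W(k)$ changes at a relative rate of order $|k||\nabla\log\widehat W(k)|$. For the Gaussian this rate is unbounded, and the kernel hypotheses of \cite{Oel,FW18} fail. We observe that only the frequencies at which $\widehat W$ exceeds a fixed power of $\eps$ matter, and that there the rate is $O(\log(1/\eps))$. Gronwall's inequality then produces a factor $\eps^{-C}$, much as in the theory of hyperbolic equations with log-Lipschitz coefficients \cite{CDS}. This factor overwhelms the $O(\eps^2)$ truncation error of the scheme.

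We remove the loss with the idea used by Baskaran, Lowengrub, Wang and Wise \cite{BLWW} for the modified phase field crystal equation. They compare the numerical solution with an approximate solution that has been corrected by an asymptotic expansion. Its higher consistency offsets a loss of accuracy in the hyperbolic energy estimate, in which the error equation is tested with the discrete time derivative of the error. The device goes back to Strang \cite{Strang}, and it was applied to boundary integral methods in \cite{BHL}. In \cite{BLWW} a single correction of the velocity gains one power of the time step. We correct the whole flow map, including its initial velocity, to an order that exceeds the loss.

Section~\ref{sec-scheme} defines the scheme and the assumptions on the kernel and the particles. Section~\ref{sec-error} contains the error analysis, whose main conclusion is Corollary~\ref{cor-main}. Section~\ref{sec-concl} discusses the scope of the result. Estimates for particle sums are collected in Appendix~\ref{app-tools}, and the corrected flow is constructed in Appendix~\ref{app-cons}.

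\section{The SPH Scheme and its Properties}
\label{sec-scheme}

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^d$ with $d\ge1$, and let $e$ be smooth on $(0,\infty)\times\mathbb R$. We fix a $C^\infty$ solution $(\rho,u,s)$ of \eqref{euler} on $\Omega\times I$, where $I$ is an open interval containing $[0,T]$. We assume that
\begin{equation}
\rho>0,\qquad P>0,\qquad P_\rho>0
\label{eos}
\end{equation}
along this solution. Its initial values are $(\rho_0,u_0,s_0)$, and $X(\alpha,t)$ is its flow map, with $\partial_tX=u(X,t)$ and $X(\alpha,0)=\alpha$. Throughout,
\[
L:=\log(1/\eps).
\]

\subsection{Discrete Energy and the Leapfrog Scheme}

Given a profile $\zeta$ on $\mathbb R^d$, set
\[
V(x):=\eps^{-d}\zeta(x/\eps),\qquad W:=V*V .
\]
Particle $i$ has an initial position $\alpha_i$, a mass $m_i>0$ and the entropy $s_i=s_0(\alpha_i)$. The particles are repeated periodically. A sum over the argument of a kernel includes all periodic copies, and convolutions are taken over $\mathbb R^d$. For a configuration $x=(x_1,\dots,x_N)$, the densities and the potential energy are
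\begin{equation}
\rho_i(x):=\sum_j m_jW(x_i-x_j),\qquad \mathcal U(x):=\sum_i m_i\,e(\rho_i(x),s_i).
\label{density}
\end{equation}
With $P_i=P(\rho_i,s_i)$, the acceleration $F_i:=-m_i^{-1}\nabla_{x_i}\mathcal U$ has the usual symmetric form \cite{Monaghan,Price}
\begin{equation}
F_i(x)=-\sum_j m_j\left(\frac{P_i}{\rho_i^2}+\frac{P_j}{\rho_j^2}\right)\nabla W(x_i-x_j).
\label{force}
\end{equation}
The scheme with time step $\tau$ starts from $x_i^0=\alpha_i$ and $v_i^0=u_0(\alpha_i)$, and proceeds by
\begin{equation}
v^{n+1/2}=v^n+\frac\tau2F(x^n),\qquad x^{n+1}=x^n+\tau v^{n+1/2},\qquad v^{n+1}=v^{n+1/2}+\frac\tau2F(x^{n+1}).
\label{scheme}
\end{equation}
Write $t_n=n\tau$ and $\delta^2x^n=(x^{n+1}-2x^n+x^{n-1})/\tau^2$. Then $x^1=x^0+\tau v^0+\frac{\tau^2}2F(x^0)$, and
\begin{equation}
\delta^2x^n=F(x^n),\qquad v^n=\frac{x^n-x^{n-1}}\tau+\frac\tau2F(x^n),\qquad n\ge1 .
\label{two-step}
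\end{equation}

\subsection{Admissible Kernels and Initial Particle Distributions}

We use the convention $\widehat\zeta(k)=\int\zeta(x)e^{-\ii k\cdot x}dx$.

\begin{definition}
An even Schwartz function $\zeta\ge0$ with $\int\zeta=1$ is \emph{admissible with exponent} $\gamma>0$ if, for some $c,C>0$,
\begin{equation}
0<\widehat\zeta(k)\le Ce^{-c|k|^\gamma},\qquad |k|\,|\nabla\widehat\zeta(k)|\le C\,\widehat\zeta(k)\left(1+|\log\widehat\zeta(k)|\right).
\label{kernel}
\end{equation}
\end{definition}

For such a profile, $W\ge0$ and $W(0)>0$. Hence all densities are positive and \eqref{scheme} is defined for all $n$. The scheme conserves momentum, because $\nabla W$ is odd.

\begin{proposition}
The Gaussian, $\widehat\zeta(k)=e^{-|k|^2/4}$, is admissible with $\gamma=2$. For each $\gamma\in(0,1)$ there is a compactly supported admissible profile with exponent $\gamma$.
\end{proposition}

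\begin{proof}
The first claim is immediate. For the second, put $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\widehat\phi(k)=e^{-\langle k\rangle^\gamma}$. This Schwartz function is completely monotone in $|k|^2$, so $\phi$ is a positive mixture of Gaussians. Choose $\gamma'\in(\gamma,1)$ and an even, nonzero Gevrey function $\omega\ge0$ with compact support and $|\widehat\omega(k)|\le Ce^{-|k|^{\gamma'}}$. Let $\zeta$ be the normalized product $(\omega*\omega)\phi$. Then $\widehat\zeta$ is a positive multiple of $\widehat\omega^2*\widehat\phi$. We have
\[
e^{-|p|^\gamma}\le\frac{\widehat\phi(k-p)}{\widehat\phi(k)}\le e^{|p|^\gamma},\qquad
|\nabla\widehat\phi(k-p)|\le C\langle p\rangle e^{|p|^\gamma}\langle k\rangle^{\gamma-1}\widehat\phi(k).
\]
Integration against $\widehat\omega(p)^2$ shows that $\widehat\zeta$ is comparable to $\widehat\phi$ and that $|k||\nabla\widehat\zeta|\le C\langle k\rangle^\gamma\widehat\zeta$. This gives \eqref{kernel}.
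\end{proof}

From now on an admissible profile is fixed.

\begin{definition}
The particles \emph{resolve $\rho_0$ to order} $\kappa\ge1$ if
\begin{equation}
\Big|\sum_jm_je^{-\ii k\cdot\alpha_j}-\int_\Omega\rho_0\,e^{-\ii k\cdot\alpha}d\alpha\Big|\le\eps^\kappa
\qquad\text{for all }k\in\mathbb Z^d,\ |k|\le\frac{\kappa L^{1/\gamma}}\eps .
\label{resolve}
\end{equation}
\end{definition}

The case $k=0$ shows that the total mass is bounded.

\begin{proposition}
\label{prop-particles}
For fixed $\kappa$ and small $\eps$, condition \eqref{resolve} holds in the following cases.
\begin{enumerate}
\item[(i)] The $\alpha_j$ form the lattice $h\mathbb Z^d$ with $2\pi/h\in\mathbb N$, the masses are $m_j=h^d\rho_0(\alpha_j)$, and $\eps/h\ge\kappa L^{1/\gamma}$.
\item[(ii)] $\Omega$ is partitioned into cells of diameter at most $\eps^{\kappa+2}$, and each cell has one particle, placed anywhere in it, which carries its mass.
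\item[(iii)] With probability at least $1-\eps$, if $N\ge\eps^{-2\kappa-1}$ particles of equal mass $N^{-1}\int\rho_0$ are drawn independently with law proportional to $\rho_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), let $J=2\pi/h$, so that $|k|\le J/2$ and $J\ge1/\eps$. By Poisson summation, the difference in \eqref{resolve} is $\sum_{l\ne0}\widehat\rho_0(k+Jl)$, which decays faster than any power of $J$. In case (ii) the difference is at most $C|k|\eps^{\kappa+2}$. In case (iii), Hoeffding's inequality bounds the probability of failure by $4e^{-c/\eps}$ for each of the $O(\eps^{-2d})$ frequencies.
\end{proof}

\section{Error Estimate for the SPH Scheme}
\label{sec-error}

We linearize the scheme about a flow close to $X$. A \emph{reference flow} is a family of smooth maps $Y(\cdot,t)$ of $\Omega$, indexed by $\eps$ and $\tau\in(0,\eps]$, such that $Y-X=O(\eps^2)$ in every $C^k$ norm, uniformly in $\tau$, on a fixed neighborhood of $[0,T]$. For small $\eps$ these maps are diffeomorphisms. We set
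\begin{equation}
\begin{gathered}
U=\partial_tY\circ Y^{-1},\qquad \varrho=\frac{\rho_0}{\det\nabla Y}\circ Y^{-1},\qquad S=s_0\circ Y^{-1},\\
\brho=W*\varrho,\qquad a=e_\rho(\brho,S),\qquad b=e_{\rho\rho}(\brho,S).
\end{gathered}
\label{fields}
\end{equation}
In every $C^k$ norm these fields are within $O(\eps^2)$ of their exact counterparts. Since $2e_\rho+\rho e_{\rho\rho}=P_\rho/\rho$, assumption \eqref{eos} gives $\theta\in(0,1)$ such that, for small $\eps$,
\begin{equation}
a\ge\theta,\qquad \varrho\, b\ge-2(1-\theta)a .
\label{theta}
\end{equation}
Put $y_i=Y(\alpha_i,t)$, $G_i=\nabla Y(\alpha_i,t)$, $a_i=a(y_i,t)$ and $b_i=b(y_i,t)$.

Fix an integer $M\ge2$, and suppose that \eqref{resolve} holds with the $\kappa=\kappa(M)$ of Lemma~\ref{lem-quad}. \emph{All estimates below hold for $\eps$ under a threshold that may depend on $M$ and $Y$. The constants $c,C,c_0,C_*$ depend only on the exact solution, $T$, $e$ and $\zeta$.} This is possible because they involve only a fixed number of derivatives of $Y$, and these converge to the derivatives of $X$.

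For families of scalars or vectors attached to the particles, let $\ip\xi{\xi'}=\sum_im_i\xi_i\cdot\xi_i'$, $\nrm\xi^2=\ip\xi\xi$ and $\nrm\xi_\infty=\max_i|\xi_i|$. The norm of $L^2(\Omega)$ is $\nrm\cdot_2$. To a displacement $\xi$ we associate the smoothed density variation and a norm,
\begin{equation}
f[\xi](z):=-\sum_jm_j\,\xi_j\cdot\nabla V(z-y_j),\qquad \cN(\xi)^2:=\nrm{f[\xi]}_2^2+\nrm\xi^2 .
\end{equation}
For a function $g$, the product $g\xi$ is the family $g(y_j)\xi_j$. A dot over a field denotes $\partial_t+U\cdot\nabla$. The first lemma controls the stretching of wave vectors.

\begin{lemma}
\label{lem-comm}
For all $\xi$ and all Lipschitz functions $g$,
\begin{equation}
\nrm{f[\xi]}_2\le C\eps^{-1}\nrm\xi,\qquad \nrm{f[g\xi]-gf[\xi]}_2\le C\nrm{\nabla g}_{L^\infty}\nrm\xi .
\label{comm1}
\end{equation}
If $\xi_j(t)=G_j(t)\eta_j$ with $\eta$ independent of $t$, then $f=f[\xi]$ satisfies
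\begin{equation}
\|\dot f\|_2\le CL\,\cN(\xi).
\label{comm2}
\end{equation}
\end{lemma}

\begin{proof}
With the majorant $\Gamma$ of \eqref{majorant}, we have $|\nabla V|\le C\eps^{-1}\Gamma$ and $|w||\nabla V(w)|\le C\Gamma(w)$. Thus \eqref{comm1} follows from Lemma~\ref{lem-schur}.

For \eqref{comm2}, note that $dy_j/dt=U(y_j)$ and $d\xi_j/dt=(\xi_j\cdot\nabla)U(y_j)$. Writing $w=z-y_j$, we find
\[
\dot f(z)=-\sum_jm_j\Big[\big((\xi_j\cdot\nabla)U(y_j)\big)\cdot\nabla V(w)+\xi_j\cdot\nabla^2V(w)\big(U(z)-U(y_j)\big)\Big].
\]
Expand $U$ about $z$. Up to an error bounded by $C|\xi_j|\Gamma(w)$, the bracket equals
\[
\sum_{l,p}\partial_lU_p(z)\,\xi_j\cdot\nabla K_{lp}(w),\qquad K_{lp}(w):=w_l\,\partial_pV(w).
\]
By Lemma~\ref{lem-schur} the errors contribute at most $C\nrm\xi$. It remains to estimate
$f_{lp}:=-\sum_jm_j\xi_j\cdot\nabla K_{lp}(\cdot-y_j)$.

The Fourier coefficients of $f$ and $f_{lp}$ are $\widehat V(k)\sigma_k$ and $\widehat K_{lp}(k)\sigma_k$, with the same numbers $\sigma_k$, and $|\sigma_k|\le C|k|\nrm\xi$. Since $\widehat K_{lp}=-\partial_{k_l}(k_p\widehat V)$ and $\widehat V(k)=\widehat\zeta(\eps k)$, condition \eqref{kernel} gives
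\[
|\widehat K_{lp}|\le C\widehat V\big(1+|\log\widehat V|\big).
\]
Where $\widehat V\ge\eps^{2d+4}$, this is at most $CL\widehat V$. Elsewhere $|\widehat K_{lp}|^2\le C\widehat V\le C\eps^{d+2}\widehat V^{1/2}$. Therefore
\[
\nrm{f_{lp}}_2^2\le CL^2\nrm f_2^2+C\eps^{d+2}\nrm\xi^2\sum_{k\in\mathbb Z^d}|k|^2\,\widehat\zeta(\eps k)^{1/2}\le CL^2\nrm f_2^2+C\nrm\xi^2 . \qedhere
\]
\end{proof}

The principal part of the second variation of $\mathcal U$ is the symmetric form
\begin{equation}
\cA(\xi,\xi'):=\sum_im_ib_i(D\xi)_i(D\xi')_i+\int_\Omega\big(f[a\xi]f[\xi']+f[\xi]f[a\xi']\big)\,dz,
\label{form}
\end{equation}
where
\[
(D\xi)_i:=(V*f[\xi])(y_i)+\xi_i\cdot\nabla\brho(y_i).
\]
Note that $b$ is negative for an ideal gas with exponent less than two.

\begin{lemma}
\label{lem-form}
We have
\begin{equation}
|\cA(\xi,\xi')|\le C\cN(\xi)\cN(\xi'),\qquad \cA(\xi,\xi)\ge c\nrm{f[\xi]}_2^2-C\nrm\xi^2 .
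\label{coercive}
\end{equation}
If $\xi=G\eta$ and $\xi'=G\eta'$ with $\eta,\eta'$ independent of $t$, then
\begin{equation}
\Big|\frac d{dt}\cA(\xi,\xi')\Big|\le CL\,\cN(\xi)\cN(\xi').
\label{form-dt}
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-schur} and \eqref{comm1} give $\nrm{D\xi}+\nrm{f[a\xi]}_2\le C\cN(\xi)$, and hence the upper bound. With $f=f[\xi]$, the same estimates give
\[
\cA(\xi,\xi)\ge\sum_im_ib_i\,(V*f)(y_i)^2+2\int_\Omega af^2\,dz-C\cN(\xi)\nrm\xi .
\]
Since $V$ is a probability density, $(V*f)^2\le V*f^2$. By \eqref{theta}, the first sum is therefore at least
\[
-2(1-\theta)\int_\Omega f(z)^2\sum_im_i\frac a\varrho(y_i)\,V(z-y_i)\,dz .
\]
By Lemma~\ref{lem-quad}, the inner sum is $(V*a)(z)+O(\eps^M)=a(z)+O(\eps^2)$. Thus
\[
\cA(\xi,\xi)\ge(2\theta^2-C\eps^2)\nrm f_2^2-C\cN(\xi)\nrm\xi,
\]
and Young's inequality completes the proof of \eqref{coercive}.

We now differentiate \eqref{form}. We have $a\xi=G(a_j\eta_j)_j$. By the product rule, the material derivative of $f[a\xi]$ is $f[\dot a\xi]$ plus a term to which \eqref{comm2} applies, with the factors $a_j$ frozen. Its $L^2$ norm is thus at most $CL\cN(\xi)$. The identity
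\[
\frac d{dt}\int_\Omega\varphi\psi\,dz=\int_\Omega\big(\dot\varphi\psi+\varphi\dot\psi+(\nabla\cdot U)\varphi\psi\big)dz
\]
now bounds the derivative of the integral in \eqref{form}. For the sum we use
\[
\frac d{dt}(V*f)(y_i)=\big(V*(\dot f+f\,\nabla\cdot U)\big)(y_i)+\int\big(U(y_i)-U(z)\big)\cdot\nabla V(y_i-z)f(z)\,dz .
\]
Lemma~\ref{lem-schur} and \eqref{comm2} give $\nrm{\frac d{dt}D\xi}\le CL\cN(\xi)$. Since $|db_i/dt|\le C$, estimate \eqref{form-dt} follows.
\end{proof}

Define the operator $A$ by $\ip{A\xi}{\xi'}=\cA(\xi,\xi')$, and abbreviate $W_{ij}=W(y_i-y_j)$. Because $V$ is even and $V*V=W$,
\begin{gather*}
(V*f[\xi])(y_i)=-\sum_jm_j\xi_j\cdot\nabla W_{ij},\qquad
\int_\Omega f[\xi]f[\xi']\,dz=-\sum_{i,j}m_im_j\,\xi_i\cdot\nabla^2W_{ij}\,\xi_j' .
\end{gather*}
Consequently,
\begin{equation}
(A\xi)_i=b_i(D\xi)_i\nabla\brho(y_i)+\sum_jm_jb_j(D\xi)_j\nabla W_{ij}-\sum_jm_j(a_i+a_j)\nabla^2W_{ij}\,\xi_j .
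\label{A-explicit}
\end{equation}
We also define the uniformly bounded matrices
\[
H_i:=\big(a\nabla^2\brho+W*\nabla^2(a\varrho)\big)(y_i).
\]
Crude bounds will suffice for the nonlinear remainder. Set $q:=3d+3$.

\begin{lemma}
\label{lem-nonlinear}
For all $\xi$,
\begin{equation}
|(A\xi)_i|\le C|\xi_i|+C\eps^{-q}\nrm\xi .
\label{A-point}
\end{equation}
If $\nrm\xi_\infty\le\eps^{d+2}$, then
\begin{gather}
\max_i|\rho_i(y+\xi)-\rho_i(y)|+\nrm{F(y+\xi)-F(y)}_\infty\le C\eps^{-q}\nrm\xi_\infty,
\label{lipschitz}\\
\nrm{F(y+\xi)-F(y)+A\xi+H\xi}_\infty\le C\eps^{-q}\big(\nrm\xi_\infty^2+\eps^M\nrm\xi_\infty\big).
\label{remainder}
\end{gather}
\end{lemma}

\begin{proof}
The $l$-th derivatives of the periodized kernel are bounded by $C\eps^{-d-l}$, and the total mass is bounded. Hence $|(D\xi)_j|\le C|\xi_j|+C\eps^{-d-1}\nrm\xi$, and \eqref{A-point} follows from \eqref{A-explicit}.

Lemma~\ref{lem-quad} gives $\rho_i(y)=\brho(y_i)+O(\eps^M)$. Along the segment from $y$ to $y+\xi$, each density changes by at most $C\eps^{-d-1}\nrm\xi_\infty\le C\eps$. The densities therefore stay in a fixed compact subset of $(0,\infty)$. Differentiating \eqref{force} shows that, on this segment, the first two derivatives of $F$ are bounded by $C\eps^{-3(d+1)}$ in the maximum norm. This proves \eqref{lipschitz} and bounds the Taylor remainder of $F$.

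Let $\tilde a_i$ and $\tilde b_i$ be the values of $e_\rho$ and $e_{\rho\rho}$ at $(\rho_i(y),s_i)$, and let $\rho_i'=\sum_jm_j(\xi_i-\xi_j)\cdot\nabla W_{ij}$. Then
\[
-(F'(y)\xi)_i=\sum_jm_j(\tilde b_i\rho_i'+\tilde b_j\rho_j')\nabla W_{ij}+\sum_jm_j(\tilde a_i+\tilde a_j)\nabla^2W_{ij}(\xi_i-\xi_j).
\]
By Lemma~\ref{lem-quad}, each of the following replacements is accurate to $O(\eps^M)$:
\[
\tilde a_i\to a_i,\qquad \tilde b_i\to b_i,\qquad \sum_jm_j\nabla W_{ij}\to\nabla\brho(y_i),\qquad \sum_jm_j(a_i+a_j)\nabla^2W_{ij}\to H_i .
\]
They turn $\rho_i'$ into $(D\xi)_i$ and $-F'(y)\xi$ into $A\xi+H\xi$. The total error is at most $C\eps^{M-q}\nrm\xi_\infty$.
\end{proof}

The next lemma is the stability estimate. A superscript $n$ denotes evaluation at $t_n$.

\begin{lemma}
\label{lem-stab}
There are $c_0\in(0,1]$ and $C_*>0$ with the following property. Let $\tau\le c_0\eps$, $n_1\tau\le T$ and $\xi^0=0$, and suppose that
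\begin{equation}
\delta^2\xi^n+A^n\xi^n+H^n\xi^n=r^n,\qquad 1\le n<n_1 .
\label{linear}
\end{equation}
Put $R:=\nrm{\xi^1/\tau}_\infty+\max_{1\le n<n_1}\nrm{r^n}_\infty$. Then
\begin{equation}
\nrm{\xi^n}_\infty+\nrm{\frac{\xi^n-\xi^{n-1}}\tau}_\infty\le\eps^{-C_*}R,\qquad 1\le n\le n_1 .
\label{stab}
\end{equation}
\end{lemma}

\begin{proof}
The matrices $G_i$, their inverses and their first two time derivatives are uniformly bounded. Define
\[
\cB_t(\eta,\eta'):=\cA(G\eta,G\eta')+C_0\ip\eta{\eta'} .
\]
By \eqref{coercive}, we can fix $C_0$ so that $\cB_t(\eta,\eta)$ is comparable to $\cN(G\eta)^2$. Write $|\eta|_t=\cB_t(\eta,\eta)^{1/2}$. Estimates \eqref{comm1} and \eqref{form-dt} give
\begin{equation}
c\nrm\eta\le|\eta|_t\le C\eps^{-1}\nrm\eta,\qquad |\partial_t\cB_t(\eta,\eta')|\le CL\,|\eta|_t|\eta'|_t .
\label{B-bounds}
\end{equation}
Since $\tau L\le\eps L$ is small, the norms $|\cdot|_t$ differ by at most a factor of two within one time step. We choose $c_0$ so that $\tau^2|\eta|_t^2\le\nrm{G(t)\eta}^2$ for all $\eta$ and $t$.

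Let $\eta^n=(G^n)^{-1}\xi^n$ and $w^n=(\eta^{n+1}-\eta^n)/\tau$. Then
\[
\delta^2\xi^n=G^n\delta^2\eta^n+\frac{G^{n+1}-G^n}\tau w^n+\frac{G^n-G^{n-1}}\tau w^{n-1}+(\delta^2G^n)\eta^n .
\]
Pairing \eqref{linear} with $G^n\eta'$ yields
\begin{equation}
\ip{G^n\delta^2\eta^n}{G^n\eta'}+\cB^n(\eta^n,\eta')=\ip{\vartheta^n}{\eta'},
\label{weak}
\end{equation}
where
\[
\nrm{\vartheta^n}\le C\big(\nrm{r^n}+\nrm{\eta^n}+\nrm{w^n}+\nrm{w^{n-1}}\big).
\]
Introduce the energy
\[
E^n:=\nrm{G^nw^n}^2+\cB^n(\eta^{n+1},\eta^n)
=\nrm{G^nw^n}^2-\frac{\tau^2}4|w^n|_{t_n}^2+\Big|\frac{\eta^{n+1}+\eta^n}2\Big|_{t_n}^2 .
\]
The choice of $c_0$ ensures that
\[
\nrm{w^n}^2+|\eta^{n+1}|_{t_n}^2+|\eta^n|_{t_n}^2\le CE^n .
\]
Taking $\eta'=\eta^{n+1}-\eta^{n-1}=\tau(w^n+w^{n-1})$ in \eqref{weak}, we obtain
\begin{align*}
E^n-E^{n-1}={}&\nrm{G^nw^{n-1}}^2-\nrm{G^{n-1}w^{n-1}}^2+(\cB^n-\cB^{n-1})(\eta^n,\eta^{n-1})\\
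&+\tau\ip{\vartheta^n}{w^n+w^{n-1}} .
\end{align*}
By \eqref{B-bounds}, the right side is at most $C\tau L(E^n+E^{n-1})+C\tau R^2$. Moreover $E^0\le CR^2$, because $\eta^0=0$. The discrete Gronwall inequality gives $E^n\le Ce^{CLT}R^2$ for $n<n_1$. Since $e^L=1/\eps$, it follows that
\[
\nrm{\xi^n}\le C\eps^{-CT}R,\qquad n\le n_1 .
\]
Finally, \eqref{linear} and \eqref{A-point} imply, for each particle,
\[
|\delta^2\xi_i^n|\le C|\xi_i^n|+C\eps^{-q-CT}R .
\]
A second application of Gronwall's inequality, to $|\xi_i^n|+|\xi_i^n-\xi_i^{n-1}|/\tau$, proves \eqref{stab}.
\end{proof}

The error estimate is now obtained in three stages. We construct a reference flow with a very small truncation error, we compare the numerical solution with this flow, and we return to the exact solution by the triangle inequality.

\begin{theorem}
\label{thm-trunc}
For every $M\ge2$ there is a reference flow with $Y(\alpha,0)=\alpha$ that has the following property. Suppose that \eqref{resolve} holds with $\kappa=\kappa(M)$, and put
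\[
y_i^n=Y(\alpha_i,t_n),\qquad \psi^n=\frac{y^{n+1}-y^{n-1}}{2\tau}.
\]
Then, for $0\le t_n\le T$,
\begin{equation}
\nrm{\delta^2y^n-F(y^n)}_\infty+\nrm{\psi^0-v^0}_\infty\le C\eps^{M-q}.
\label{trunc}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app-cons}.

\begin{rem}
The flow has the form $Y=X+\eps^2X_1+\dots+\eps^{2M}X_M$. Its initial velocity is
\[
u_0-\frac{\tau^2}6\partial_t^3X(\cdot,0)+O(\eps^4),
\]
and this correction is the counterpart of the one in \cite{BLWW}. The corrections belong to the analysis only. The scheme and its initial data are unchanged.
\end{rem}

\begin{theorem}
\label{thm-error}
Fix $M\ge2(q+C_*+2)$, and let $Y$ be the flow of Theorem~\ref{thm-trunc}. Suppose that $\tau\le c_0\eps$, that \eqref{resolve} holds with $\kappa=\kappa(M)$, and that $\eps$ is sufficiently small. Then $\xi^n:=x^n-y^n$ satisfies
\begin{equation}
\nrm{\xi^n}_\infty+\nrm{\frac{\xi^n-\xi^{n-1}}\tau}_\infty\le\eps^{M/2},\qquad 0<t_n\le T .
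\label{error}
\end{equation}
\end{theorem}

\begin{proof}
The choice of $M$ is legitimate because $C_*$ depends on neither $M$ nor $Y$. We have $\xi^0=0$ and $y^1=y^0+\tau\psi^0+\frac{\tau^2}2\delta^2y^0$. Hence
\[
\frac{\xi^1}\tau=v^0-\psi^0+\frac\tau2\big(F(y^0)-\delta^2y^0\big),
\]
and $\nrm{\xi^1/\tau}_\infty\le C\eps^{M-q}$ by \eqref{trunc}.

We proceed by induction on $n_1\ge1$. Suppose that $\nrm{\xi^n}_\infty\le\eps^{M/2}$ for $n<n_1$. By \eqref{two-step}, the error solves \eqref{linear} with
\[
r^n=\big[F(y^n+\xi^n)-F(y^n)+A^n\xi^n+H^n\xi^n\big]+\big[F(y^n)-\delta^2y^n\big].
\]
Since $M/2\ge d+2$, estimates \eqref{remainder} and \eqref{trunc} give $\nrm{r^n}_\infty\le C\eps^{M-q}$ for $1\le n<n_1$. By Lemma~\ref{lem-stab}, the left side of \eqref{error} at $n=n_1$ is at most
\[
C\eps^{M-q-C_*}\le C\eps^{M/2+2}\le\eps^{M/2}.
\]
This closes the induction.
\end{proof}

\begin{corollary}
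\label{cor-main}
Let $(\rho,u,s)$ be a smooth solution of \eqref{euler} that satisfies \eqref{eos}, and let $\zeta$ be admissible with exponent $\gamma$. There are positive constants $\kappa$, $c_0$, $\eps_0$ and $\bar C$, depending only on the solution, $T$, $e$ and $\zeta$, such that the following holds. If $\eps\le\eps_0$, $\tau\le c_0\eps$, and the particles resolve $\rho_0$ to order $\kappa$, then the solution of \eqref{scheme} satisfies
\begin{equation}
|x_i^n-X_i^n|+|v_i^n-u(X_i^n,t_n)|+|\rho_i(x^n)-\rho(X_i^n,t_n)|\le\bar C\eps^2
\label{main}
\end{equation}
for all $i$ and all $t_n\le T$, where $X_i^n=X(\alpha_i,t_n)$. In particular, for the lattice of Proposition~\ref{prop-particles}(i) and $\eps=\kappa h|\log h|^{1/\gamma}$, the error is $O(h^2|\log h|^{2/\gamma})$.
\end{corollary}

\begin{proof}
Fix $M$ and $Y$ as in Theorem~\ref{thm-error}. Up to errors of order $\eps^2$, the quantities $y_i^n$, $\psi_i^n$ and $\rho_i(y^n)$ equal $X_i^n$, $u(X_i^n,t_n)$ and $\rho(X_i^n,t_n)$. This follows from $Y-X=O(\eps^2)$, from $\tau\le\eps$, and from Lemma~\ref{lem-quad}. For $n\ge1$, \eqref{two-step} gives
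\[
v^n-\psi^n=\frac{\xi^n-\xi^{n-1}}\tau+\frac\tau2\big(F(x^n)-\delta^2y^n\big).
\]
By \eqref{lipschitz}, \eqref{trunc} and \eqref{error}, the differences $x^n-y^n$, $v^n-\psi^n$ and $\rho_i(x^n)-\rho_i(y^n)$ are all $O(\eps^{M/2-q})=O(\eps^2)$. This proves \eqref{main}. For the last statement, note that $L\le|\log h|$ for small $h$, so that Proposition~\ref{prop-particles}(i) applies.
\end{proof}

\begin{rem}
For the Gaussian, the required growth of $\eps/h$ is optimal up to a constant factor. Take $\rho\equiv1$, $u\equiv0$ and constant entropy. The lattice stays at rest by symmetry, and Poisson summation gives
\[
\rho_i=\sum_{l\in\mathbb Z^d}\widehat W(2\pi l/h)\ge1+2d\,e^{-2\pi^2\eps^2/h^2}.
\]
Thus \eqref{main} forces $(\eps/h)^2\ge L/\pi^2-C$.
\end{rem}

\begin{rem}
The Gaussian may be truncated. Omit from \eqref{density} and \eqref{force} all pairs farther apart than $2(ML)^{1/2}\eps$. On the configurations of Lemma~\ref{lem-nonlinear}, the densities and accelerations then change by $O(\eps^{M-q})$. This change can be included in $r^n$ and $\xi^1/\tau$, so \eqref{main} remains valid. On the lattice, the error $O(h^2|\log h|)$ is thus attained with $O(|\log h|^d)$ neighbors per particle. For a compactly supported admissible kernel, the number of neighbors is $O(|\log h|^{d/\gamma})$.
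\end{rem}

\section{Conclusions}
\label{sec-concl}

The fully discrete SPH scheme converges with second order in the smoothing length on any time interval on which the Euler solution is smooth. No artificial viscosity, remeshing or kernel correction is needed, and the equation of state is restricted only by \eqref{eos}. The proof combines an energy estimate that loses a fixed power of $\eps$ with a consistency estimate of arbitrary order.

The constant $\kappa$ depends on the solution and on $T$, and we have not tried to make it small. The analysis does not cover shocks, boundaries or adaptive smoothing lengths. Nor does it cover the spline and Wendland kernels, which are not admissible in the sense of \eqref{kernel}.

\appendix

\section{Tools for Particle Sums}
\label{app-tools}

The first lemma transfers the initial condition \eqref{resolve} to the deformed particle distribution.

\begin{lemma}
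\label{lem-quad}
For every $M\ge2$ there is $\kappa(M)$, independent of the reference flow, such that \eqref{resolve} with $\kappa=\kappa(M)$ implies
\begin{equation}
\Big|\sum_jm_j\,g(y_j)\,\partial^\beta K(z-y_j)-\big(K*\partial^\beta(g\varrho)\big)(z)\Big|\le\eps^M
\label{quad}
\end{equation}
for small $\eps$. Here $K\in\{V,W\}$, $g\in\{1,a,a/\varrho\}$, $|\beta|\le2$, $z\in\Omega$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
Define
\[
Q(\varphi)=\sum_jm_j\varphi(\alpha_j)-\int_\Omega\rho_0\varphi\,d\alpha,\qquad \varphi_p=(g\circ Y)\,e^{-\ii p\cdot Y},\quad p\in\mathbb Z^d .
\]
Change variables by $Y$ in the convolution, and expand the periodized kernel in its Fourier series. Since $0<\widehat W\le\widehat V$, the left side of \eqref{quad} is at most
\begin{equation}
C\sum_{p\in\mathbb Z^d}(1+|p|^2)\,\widehat\zeta(\eps p)\,|Q(\varphi_p)| .
\label{quad-sum}
\end{equation}
We always have $|Q(\varphi_p)|\le C$. By \eqref{kernel}, the terms with $\eps|p|>\Lambda L^{1/\gamma}$ contribute at most $C\eps^{-d-2+c\Lambda^\gamma/2}$. Fix $\Lambda$ so that this is $O(\eps^{M+1})$.

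Now let $\eps|p|\le\Lambda L^{1/\gamma}$. Take $\kappa\ge2\Lambda(1+\sup|\nabla X|)$, and put $k_*=\kappa L^{1/\gamma}/\eps$. For small $\eps$ we have $\eps^{-1}\le k_*\le\eps^{-2}$. If $|k|>k_*$, the phase $k\cdot\alpha+p\cdot Y(\alpha)$ has a gradient of length at least $|k|/2$, and its derivatives of each positive order are $O(|k|)$. Repeated integration by parts shows that the $k$-th Fourier coefficient of $\varphi_p$ is $O(|k|^{-l})$ for every $l$. The $O(\eps^{-2d})$ coefficients with $|k|\le k_*$ are bounded, and \eqref{resolve} applies to these modes. Hence
\[
Q(\varphi_p)=O\big(\eps^{\kappa-2d}+\eps^{l-d}\big).
\]
These values of $p$ contribute $O(\eps^{\kappa-3d-2}+\eps^{l-2d-2})$ to \eqref{quad-sum}. If also $\kappa\ge M+3d+3$ and $l=M+2d+3$, the whole sum is $O(\eps^{M+1})$. The implied constant depends on $M$ and $Y$, and it is absorbed by taking $\eps$ small.
\end{proof}

Since $\zeta$ is a Schwartz function, for $0\le l,l'\le2$ we have
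\begin{equation}
|w|^l|\nabla^{l'}V(w)|\le C\eps^{l-l'}\Gamma(w),\qquad \Gamma(w):=\eps^{-d}\big(1+|w|/\eps\big)^{-d-1}.
\label{majorant}
\end{equation}

\begin{lemma}
\label{lem-schur}
Under the hypothesis of Lemma~\ref{lem-quad}, for every family $\xi$ and every $f\in L^2(\Omega)$,
\[
\Big\|\sum_jm_j|\xi_j|\,\Gamma(\cdot-y_j)\Big\|_2\le C\nrm\xi,\qquad \sum_im_i\big(\Gamma*|f|\big)(y_i)^2\le C\nrm f_2^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem-quad} gives $\sum_jm_jW(z-y_j)\le C$. We have $W\ge0$, and $W\ge c\eps^{-d}$ on a ball of radius $c\eps$ about the origin. Every cube of side $\eps$ therefore contains mass at most $C\eps^d$. Summing over such cubes gives $\sum_jm_j\Gamma(z-y_j)\le C$. Since also $\int\Gamma\le C$, both estimates follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Consistency Analysis of the SPH Scheme}
\label{app-cons}

For a smooth diffeomorphism $Y$ of $\Omega$, use the fields \eqref{fields} to define
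\begin{equation}
\mathcal F_\eps[Y]:=-\big(a\nabla\brho+W*\nabla(a\varrho)\big)\circ Y .
\label{cont-force}
\end{equation}
The formula
\[
(W*g)(x)=\int(\zeta*\zeta)(w)\,g(x-\eps w)\,dw
\]
extends this definition to $\eps$ near $0$, of either sign, as a smooth and even function of $\eps$. At $\eps=0$ we obtain $\mathcal F_0[Y]=-(\varrho^{-1}\nabla P(\varrho,S))\circ Y$. Hence $\partial_t^2X=\mathcal F_0[X]$. Let
\[
\mathcal LZ:=\partial_t^2Z-\mathcal F_0'[X]Z
\]
be the linearization of this equation.

\subsection{Solvability of the Correction Equations}

\begin{proposition}
\label{prop-lin}
For smooth $g$ on $\Omega\times I$ and smooth $g^0$ on $\Omega$, the problem
\[
\mathcal LZ=g,\qquad Z(\cdot,0)=0,\qquad \partial_tZ(\cdot,0)=g^0
\]
has a smooth solution on $\Omega\times I$. If the data depend smoothly on a parameter, so does the solution.
\end{proposition}

\begin{proof}
Write $Z=z\circ X$ and $D_t=\partial_t+u\cdot\nabla$, and set
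\begin{equation}
\omega=D_tz-(z\cdot\nabla)u,\qquad \chi=\nabla\cdot z+\frac{z\cdot\nabla P}{\rho P_\rho}.
\label{chi}
\end{equation}
The Eulerian variations of the density and the pressure are $-\nabla\cdot(\rho z)$ and $-\rho P_\rho\chi$. Thus $\mathcal LZ=g$ reads
\[
D_t^2z=\rho^{-1}\big[\nabla(\rho P_\rho\chi)-(\nabla^2P)z-(\nabla\cdot z)\nabla P\big]+g\circ X^{-1}.
\]
Eliminate $\nabla\cdot z$ by \eqref{chi}, and use the identity $D_t(\nabla\cdot z)=\nabla\cdot\omega+z\cdot\nabla(\nabla\cdot u)$. This gives
\begin{equation}
\begin{aligned}
D_tz&=\omega+(z\cdot\nabla)u,\\
D_t\omega-P_\rho\nabla\chi&=\ell_1(z,\omega,\chi)+g\circ X^{-1},\\
D_t\chi-\nabla\cdot\omega&=\ell_2(z,\omega),
\end{aligned}
\label{sym}
\end{equation}
where $\ell_1$ and $\ell_2$ are linear, have smooth coefficients, and contain no derivatives of the unknowns.

After multiplication of the last equation by $P_\rho>0$, this is a linear symmetric hyperbolic system with smooth coefficients. Such a system has a unique smooth solution on $\Omega\times I$ for smooth data, and the solution depends smoothly on parameters in the data; see \cite[Ch.~2]{Majda}. Take the solution with initial value $(z,\omega,\chi)=(0,g^0,0)$. The first and third equations of \eqref{sym} imply
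\[
D_t\Big(\chi-\nabla\cdot z-\frac{z\cdot\nabla P}{\rho P_\rho}\Big)=0 .
\]
Therefore \eqref{chi} holds for all times, and $Z=z\circ X$ solves the original problem.
\end{proof}

\subsection{Proof of Estimate (\ref{trunc})}

Put $\lambda=\tau/\eps\in[0,1]$. We seek
\[
Y=X+\sum_{k=1}^M\eps^{2k}X_k(\alpha,t;\lambda),\qquad X_k(\alpha,0;\lambda)=0,
\]
with smooth coefficients $X_k$. Any such $Y$ is a reference flow. Define the residuals
\begin{align*}
\mathcal R&:=\int_{-1}^1(1-|r|)\,\partial_t^2Y(\alpha,t+r\lambda\eps)\,dr-\mathcal F_\eps[Y(\cdot,t)](\alpha),\\
\mathcal R^0&:=\frac12\int_{-1}^1\partial_tY(\alpha,r\lambda\eps)\,dr-u_0(\alpha).
\end{align*}
The first integral is the second difference quotient of $Y$ with step $\tau$. The second is its centered difference quotient at $t=0$.

For $t$ in any compact subinterval of $I$ and small $|\eps|$, both residuals are smooth in $(\alpha,t,\eps,\lambda)$. They are even in $\eps$ and vanish at $\eps=0$. By the chain rule, their Taylor coefficients of order $\eps^{2k}$, for $1\le k\le M$, are
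\[
\mathcal LX_k-g_k\qquad\text{and}\qquad\partial_tX_k(\cdot,0)-g_k^0,
\]
where $g_k$ and $g_k^0$ are smooth and depend only on $\lambda$ and $X,X_1,\dots,X_{k-1}$. For example, $g_1^0=-\frac{\lambda^2}6\partial_t^3X(\cdot,0)$. Proposition~\ref{prop-lin} allows us to choose $X_1,\dots,X_M$ successively so that all these coefficients vanish. By Taylor's theorem, $\mathcal R$ and $\mathcal R^0$ are then $O(\eps^{2M+2})$, uniformly in $\alpha$, $t\in[0,T]$ and $\lambda$. For small $\eps$ it follows that
\begin{equation}
\big|\delta^2y_i^n-\mathcal F_\eps[Y(\cdot,t_n)](\alpha_i)\big|\le\eps^M,\qquad |\psi_i^0-v_i^0|\le\eps^M .
\label{cont-trunc}
\end{equation}

It remains to compare $\mathcal F_\eps$ with the particle sum. By Lemma~\ref{lem-quad}, $e_\rho(\rho_j(y),s_j)=a_j+O(\eps^M)$ for every $j$. Inserting this in \eqref{force} gives
\[
F_i(y)=-a_i\sum_jm_j\nabla W_{ij}-\sum_jm_ja_j\nabla W_{ij}+O(\eps^{M-d-1}).
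\]
Apply Lemma~\ref{lem-quad} to the two sums, with $g=1$ and $g=a$. We obtain
\[
F_i(y)=\mathcal F_\eps[Y](\alpha_i)+O(\eps^{M-d-1}).
\]
Together with \eqref{cont-trunc}, this proves \eqref{trunc}. \qed

\end{document}
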